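\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prov}[thm]{Proviso}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ran}{\mathbb R_{\mathrm{an,exp}}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\full}{full}

\begin{document}
\title{A Limit Law for Monadic Second-Order Classes\\
of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a periodic monadic second-order limit law for every class of
finite labelled structures that (i)~is definable in monadic second-order
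logic, and (ii)~has bounded tree-width. In fact, along residue classes,
the number of members of such a class either vanishes or is asymptotic to
a function from one fixed Hardy field. With modular counting, the law
fails already for one unary function.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gurevich and Shelah \cite{GS03}, extending a theorem of Durand, Fagin and
Loescher \cite{DFL97}, proved that a monadic second-order (MSO) sentence
with one unary function and any number of unary relations has an
eventually periodic spectrum. Fischer and Makowsky \cite{FM04} proved the
same for sentences whose models have bounded tree-width or clique-width.
Their theorem covers also the logic CMSO, which can count the elements of
a set modulo fixed numbers. These results tell us when the number of
models is zero. Our subject is the number itself, and the proportion of
the models that have a given property.

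We need a few definitions. For a sentence $\phi$ of a finite relational
vocabulary, let $a_n(\phi)$ be the number of its models with universe
$\{1,\ldots,n\}$. The \emph{tree-width} of a structure is that of its
Gaifman graph, in which distinct elements are adjacent if they occur
together in a tuple of some relation. The structure $\Ran$ is the real
field expanded with the exponential function and with the restrictions of
analytic functions to compact boxes. A set or function is \emph{tame} if
it is definable in $\Ran$ with parameters. The germs of tame functions at
infinity form a Hardy field \cite{DMM94}. In particular, the quotient of
two positive tame functions has a limit in $[0,\infty]$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\phi$ be an MSO sentence whose finite models have bounded tree-width.
There is $p>0$ such that, on each residue class modulo $p$, either
$a_n(\phi)=0$ for all large $n$, or $a_n(\phi)\sim h(n)\,n!$ for a
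positive tame function $h$.
\end{thm}

Applying the theorem to $\phi$ and to $\phi\wedge\psi$, we obtain the
following.

\begin{cor}[Limit law]\label{cor:law}
For such a $\phi$ and for any MSO sentence $\psi$, there is $p>0$ such
that the probability $a_n(\phi\wedge\psi)/a_n(\phi)$ converges along
every residue class modulo $p$ on which $a_n(\phi)$ is not eventually
zero.
\end{cor}

The graph of a unary function has tree-width at most $2$, so both results
apply to all the sentences treated in \cite{GS03}. The period is needed,
since MSO expresses the parity of a path. The bound on the tree-width
cannot be simply dropped, since two unary functions yield spectra that are
not eventually periodic \cite{DFL97}. The logic matters too, although for
spectra it did not.

\begin{thm}\label{thm:cmso}
There are a CMSO sentence $\phi$ and a first-order sentence $\psi$, with
one unary function symbol, such that $a_n(\phi\wedge\psi)/a_n(\phi)$ has
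both $0$ and $1$ as limit points along every arithmetic progression.
\end{thm}

Earlier limit laws in this area concern particular classes, or classes
with closure or growth properties. Lynch \cite{Ly85} proved the
first-order law for unary functions. Woods \cite{W97} proved the MSO law
for the class of all trees and for that of all unary functions. Compton
\cite{C89} treated classes closed under disjoint unions and components,
under growth conditions. Bell, Burris and Yeats \cite{BBY} studied
zero-one laws for MSO classes of unlabelled forests. Heinig, M\"uller,
Noy and Taraz \cite{HMNT} proved the MSO law for addable minor-closed
classes. Markstr\"om and R\"aty \cite{MR26} derive a periodic law for
small permutation classes from the theory of regular languages.

On the counting side, Zou et al.\ \cite{Z26} give an algorithm that counts
exactly the labelled graphs of bounded tree-width with an MSO property.
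Asymptotic formulas are known for special classes, such as the chordal
graphs of bounded tree-width \cite{CDNR}. Pivoteau and Salvy \cite{PS25}
obtain them for classes that are given by an unambiguous specification
and have algebraic-logarithmic singularities. We assume neither a
specification nor a bound on the growth. As far as we know,
Corollary~\ref{cor:law} is new even for one unary function. We do not
treat unlabelled structures or bounded clique-width, and we do not claim
that $h$ can be computed from $\phi$.

The proof cuts a structure at the few places where a rapidly growing
family of interchangeable parts is attached. What remains has a
generating function that is tame on its whole complex disc of
convergence, and this determines the behavior of its coefficients. The
parts are then put back by means of exponentials.

Section~\ref{sec:cm} recalls what we need of the composition method.
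Section~\ref{sec:series} contains the analysis, and
Section~\ref{sec:struc} the graph theory. Section~\ref{sec:light} deals
with what remains after the cutting, and Section~\ref{sec:bouquets} with
the cutting itself. The Main Theorem is proved in
Section~\ref{sec:proof}, and Theorem~\ref{thm:cmso} in
Section~\ref{sec:cmso}.

\section{The Composition Method}\label{sec:cm}

Structures are finite. We allow the empty structure and nullary
relations. Graph-theoretic terms refer to the Gaifman graph, and $N(U)$
is the set of neighbors of $U$ outside $U$. The empty set is a clique. We
assume that adjacency is one of the basic relations, so that an induced
substructure has the induced graph. This is harmless, because adding a
definable relation does not change the number of models.

Fix $k\ge1$. Having tree-width at most $k$ is an MSO property
\cite{CE12}. A graph with this property and with $n>0$ vertices has a
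vertex of degree at most $k$. It has at most $kn$ edges and at most
$2^kn$ nonempty cliques, each of at most $k+1$ vertices.

\begin{df}
A structure may have a list of distinct distinguished elements, its
\emph{ports}, which are named by constants. The other elements are
\emph{inner}, and their number is the \emph{size} of the structure.

Let $U$ be a set of inner elements of $A$, and let $\bar s$ list a set
that includes $N(U)$ and is disjoint from $U$. The substructure induced
on $U\cup\bar s$, with ports $\bar s$, is a \emph{part} of $A$. A
\emph{piece} is a structure whose inner set is nonempty, connected, and
adjacent to every port.
\end{df}

The \emph{MSO $d$-type} of a structure is the set of MSO sentences of
quantifier depth at most $d$ true in it. The \emph{CMSO $d$-type} is
defined likewise, with moduli at most $d$. The next lemma is standard
\cite{S75,C89,CE12}.

\begin{la}\label{la:comp}
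Fix $d$ and one of the two logics. For each number of ports there are
finitely many types, and each is defined by a sentence.
\begin{enumerate}
\item If structures are glued along ports, and some ports are then made
inner, the type of the result is determined by their types. In
particular, replacing a part with a structure of the same type preserves
the type of the whole.
\item For each $m$ there is $q\ge2$ with the following property. Glue
$j\ge q$ structures of one type, with at most $m$ ports, along all their
ports. For CMSO, the type of the result depends on $j$ only through
$j\bmod q$. For MSO, it does not depend on $j$.
\end{enumerate}
\end{la}

\begin{df}
A \emph{class} is a CMSO definable collection of structures of tree-width
at most $k$, with a fixed vocabulary and a fixed number of ports. The
\emph{generating series} of a collection $K$ is $f_K=\sum a_nz^n/n!$,
where $a_n$ counts the members with inner elements $1,\ldots,n$, the
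ports being fixed further objects. For the collection of the structures
of type $\tau$ we write $y_\tau$.
\end{df}

We use the usual rules for labelled products and sets \cite{FS09}.

\begin{prov}
In each argument a bound on the number of ports is chosen first. Then $d$
is chosen so large that the types decide the finitely many definable
properties under discussion. Only types of structures of tree-width at
most $k$ are considered.
\end{prov}

Suppose that a \emph{filling} of a structure $\Sigma$ is formed by gluing
a structure along each clique $X$. The glued structure is chosen from a
nonempty collection that depends only on the substructure induced on $X$.
The glued structures may also share a fixed list of new ports.

\begin{la}\label{la:fill}
On structures $\Sigma$ of tree-width at most $k$, every CMSO property of
$\Sigma$ together with a filling, if it is independent of the choice of
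the filling, is a CMSO property of $\Sigma$.
\end{la}

\begin{proof}
Take a chordal supergraph with clique number at most $k+1$, and orient
the edges of $\Sigma$ along a perfect elimination order of it. The
outdegrees are at most $k$. Color the supergraph properly, with boundedly
many colors, so that the ends of every directed path of length $2$ get
distinct colors as well. Record at each element the colors of its
out-neighbors. These unary data determine the orientation, and a nonempty
clique is named by its first element and the colors of its other
elements. So an MSO transduction can glue fixed representatives along all
the cliques. Apply the backwards translation theorem \cite{CE12}.
\end{proof}

\begin{la}[\cite{C95,FM04}]\label{la:parikh}
Let $K$ be a class and $\chi(x)$ a CMSO formula. The set of the pairs
(size of $A$, number of elements of $A$ satisfying $\chi$), for $A\in K$,
is semilinear.
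\end{la}

\section{Tame Series}\label{sec:series}

The structure $\Ran$ is o-minimal \cite{DMM94}. Hence tame functions of
one variable are piecewise monotone and continuous. A tame set has
finitely many components, each tame, and their number is bounded in any
tame family \cite{D98}. We identify $\CC$ with $\mathbb R^2$. An entire
function is tame on every bounded disc. If $g(x,t)$ is semialgebraic and
integrable in $t$ for each $x$, then $\int g(x,t)\,dt$ is tame
\cite{CLR00,CM11}. A tame function $h$ that lies between two powers of
$x$ is regularly varying, since $xh'/h$ has a finite limit. We use
Karamata's estimates for such functions freely \cite{BGT87}.

\begin{la}\label{la:implicit}
Let $y:D\to\CC^s$ be holomorphic on a connected open tame set
$D\subseteq\CC^m$. Let $\Psi$ be holomorphic and tame on an open tame set
$\Omega$ that includes the graph of $y$. Suppose that $y(x)=\Psi(x,y(x))$
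and that $\det(I-\partial\Psi/\partial y)$ is not identically zero on the
graph. Then $y$ is tame. The same holds with ``semialgebraic'' in place
of ``tame''.
\end{la}

\begin{proof}
Let $V$ be the set of the points $(x,w)\in\Omega$ where $x\in D$,
$w=\Psi(x,w)$, and the determinant is nonzero. The part of the graph that
lies in $V$ is closed in $V$, and it is open in $V$ by the implicit
function theorem. It is connected, because the zeros of a nonzero
holomorphic function do not disconnect $D$. So it is a component of $V$.
The whole graph is its closure in $D\times\CC^s$.
\end{proof}

A \emph{series} is a power series $f=\sum f_nz^n$ with nonnegative real
coefficients. Its \emph{exponents} are the $n$ with $f_n>0$. Its
\emph{section} on a residue class $J$ is $\sum_{n\in J}f_nz^n$. It has
\emph{tame asymptotics} on $J$ if $f_n\sim h(n)$ along $J$ for a positive
tame $h$. Put $E_a(x)=\sum_{j\ge a}x^j/j!$.

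\begin{df}
A series is \emph{differential} if it is a component of the solution of a
finite system $y_i'=P_i(z,y)$, where the initial values and the
coefficients of the polynomials $P_i$ are nonnegative.
\end{df}

Differential series have positive radius of convergence. They are closed
under sums, products, sections and the operations $E_a$: adjoin the new
series to the system, together with all the sections of all the
components, or with $E_0,\ldots,E_{a-1}$ of the given series.

\begin{la}\label{la:ode}
Let $f$ be differential. For all sufficiently divisible $p$, the section
$g$ of $f$ on a class $J$ modulo $p$ is a polynomial or has all large
members of $J$ as exponents. If $g$ has radius $R<\infty$, then
\begin{enumerate}
\item some derivative of $g$ is unbounded on $[0,R)$;
\item $g$ is analytic at $R\zeta$ whenever $|\zeta|=1$ and $\zeta^p\ne1$;
\item the section of $g$ on any residue class included in $J$ has
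radius $R$.
\end{enumerate}
\end{la}

\begin{proof}
The system is a one-letter context-free grammar for the sets of exponents
of its components, so these sets are eventually periodic. Let $p$ be any
common period, and pass to the system for the sections modulo $p$.
Substitute the components that are polynomials into the equations. Keep
only $g$ and the components on which it depends, directly or indirectly.
If $y_j$ occurs in $P_i$, then $y_i'$ dominates some $\kappa z^ay_j$,
with $\kappa>0$, coefficientwise. So all the components converge for
$|z|<R$. A solution that stays bounded along a ray continues analytically
through the end of the ray.

1. If all the derivatives of $g$ were bounded, the same would hold for
every component. Then $g$ would be analytic at $R$, contrary to
Pringsheim's theorem.

2. Fix $r_0\in(0,R)$. Each $y_i$ has two exponents that differ by $p$, so
$|y_i(r_0\zeta)|<y_i(r_0)$. Let $m$ bound the degrees of the $P_i$ in
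$z$. Put $\xi(r)=(r^{m+1}-\ep)^{1/(m+1)}$ and $Y_i(r)=y_i(\xi(r))$, where
$\ep>0$ is so small that $|y_i(r_0\zeta)|<Y_i(r_0)$ for all $i$. Then
\[
 Y_i'=(r/\xi)^mP_i(\xi,Y)\ge P_i(r,Y).
\]
By comparison, $|y_i(r\zeta)|<Y_i(r)\le y_i(\xi(R))<\infty$ for
$r_0\le r<R$.

3. Such a section is a linear combination of rotations of $g$. By 2, it
is a positive multiple of $g$ plus a function analytic at $R$.
\end{proof}

The next lemma takes the place of singularity analysis. It needs no
continuation beyond the disc near the singular points. Boundary limits of
definable holomorphic functions are studied in \cite{PS01}; we prove the
fact that we need by the classical length-area argument.

\begin{la}\label{la:transfer}
Let $f$ be a differential series that converges and is tame on the disc
$|z|<1$. For all sufficiently divisible $p$, each section of $f$ modulo
$p$ has radius greater than $1$, or has tame asymptotics on its class
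with $h$ between two powers of $n$.
\end{la}

\begin{proof}
Write a section of radius $1$ as $z^cF(z^p)$. Then $F$ is tame on the
disc. By Lemma~\ref{la:ode}, it is analytic on the unit circle except at
$1$, and some derivative of $F$ is unbounded on $[0,1)$.

First, every tame meromorphic function $G$ on the disc has a limit in
$\CC\cup\{\infty\}$ as $z\to1$. We may assume that $G$ is not constant.
Its fibers are then discrete, and so of bounded finite cardinality. Hence
the spherical area of its image, counted with multiplicity, is finite.
Let $\ell(s)$ be the spherical length of the image of the arc $|1-z|=s$.
The Cauchy--Schwarz inequality gives $\int_0^1\ell(s)^2ds/s<\infty$, so
$\liminf_{s\to0}\ell(s)=0$. The chordal diameter of the image of the arc
is tame in $s$, and therefore tends to $0$. Since $G(1-s)$ has a limit,
so does $G$.

For a derivative $g=F^{(j)}$, let $\alpha_j$ be the limit of $(1-z)g'/g$.
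The function $g$ has finitely many zeros, so it has none in a convex set
$D=\{|z|<1,\ |1-z|<\delta\}$. The set $\re g=0$ meets each segment in $D$
in boundedly many components. Hence $\arg g$ is bounded on $D$. The
gradient estimate for harmonic functions gives $g'(r)/g(r)=O(1/(1-r))$.
Thus $0\le\alpha_j<\infty$ and $g(r)=(1-r)^{-\alpha_j+o(1)}$. If $g$ is
unbounded then $\alpha_{j+1}\ge1$, and if $\alpha_j>0$ then
$\alpha_{j+1}=\alpha_j+1$. Fix $j$ with $\alpha=\alpha_j\ge2$, and shrink
$D$ so that $(1-z)g'/g$ is within $1/4$ of $\alpha$ there.

Apply Cauchy's formula on the circle $z=re^{it/n}$, where $r=1-1/n$.
Outside $D$ the integrand is bounded, and the contribution is
$O(1)=o(g(r)/n)$. For $z\in D$, integrate $g'/g$ from $r$ to $1-|1-z|$
along the real axis, and from there to $z$ along an arc about $1$. We get
$g(z)/g(r)=O((1+|t|)^{-\alpha+1/4})$, and
$g(z)/g(r)\to(1-it)^{-\alpha}$ for fixed $t$. By dominated convergence,
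\[
 \frac{n\,g_n}{g(1-1/n)}\ \longrightarrow\
 \frac{e}{2\pi}\int_{-\infty}^{\infty}(1-it)^{-\alpha}e^{-it}\,dt
 =\frac1{\Gamma(\alpha)}.
\]
This gives the asymptotics of the coefficients of $F$.
\end{proof}

Exponentials destroy tameness on the disc, but not on the real interval.
So we need a wider family of series. In the rest of the section, $R$ is
$1$ or $\infty$, and $r$ tends to $R$ from below. Put $L=1/(1-r)$ if
$R=1$, and $L=1$ if $R=\infty$. For a nonzero series $f$ that converges
on $[0,R)$, let $X_f$ be the random variable with
$\Pr(X_f=n)=f_nr^n/f(r)$. Let $\nu$ be the standard normal density.

\begin{df}\label{df:adm}
Let $f$ be a series that converges and is tame on $[0,R)$.
\begin{enumerate}
\item For $R=1$, $f$ is \emph{plain} if it is differential, bounded on
$[0,1)$, and tame on the disc $|z|<1$. For $R=\infty$, $f$ is
\emph{plain} if it is a monomial.
\item For $R=1$, $f$ is \emph{regular with span $p$} if it is unbounded,
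its exponents lie in one class modulo $p$, and it has tame asymptotics
there with $h$ polynomially bounded.
\item $f$ is \emph{Gaussian with span $p$} if its exponents lie in one
class modulo $p$, and there are tame functions $\mu(r),\sigma(r)$ with
$\sigma/L\to\infty$ such that, uniformly for the integers $n$ of that
class,
\begin{equation}\label{eq:llt}
 \sigma\Pr(X_f=n)=p\,\nu\big((n-\mu)/\sigma\big)+o(1).
\end{equation}
\end{enumerate}
A finite sum of plain, regular and Gaussian series is \emph{admissible}.
\end{df}

The third notion is a periodic variant of Hayman's admissibility
\cite{H56}, and Lemma~\ref{la:llt} below uses his saddle-point method.

\begin{la}\label{la:gauss}
A Gaussian series $f$ has tame asymptotics on its class, and $f(r)$
outgrows every power of $rL$. If $R=1$, then $h$ outgrows every power of
$n$.
\end{la}

\begin{proof}
Since $X_f\ge0$, formula \eqref{eq:llt} forces $\mu/\sigma\to\infty$. So
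$\mu$ is eventually continuous and increasing to infinity. With
$r=\mu^{-1}(n)$ we get $f_n\sim p\,\nu(0)f(r)r^{-n}/\sigma(r)$. The mean
$rf'/f$ of $X_f$ is eventually at least $\mu/3$, and $\mu/L\to\infty$.
The remaining claims follow.
\end{proof}

\begin{la}\label{la:conv}
Let $f$ be regular, with $f_n\sim h(n)$ on the class of $c$ modulo $p$.
Let $g$ be a nonzero series, tame on $[0,1)$, such that $g(r)=L^{O(1)}$
and $g_n=O(g(1-1/n)/n)$. Suppose that $X_g\bmod p$ has a limit
distribution $\pi$. Then, for some constant $\gamma>0$,
\[
 [z^n]\,zf'g=\big(\gamma\,\pi(n-c)+o(1)\big)\,n\,h(n)\,g(1-1/n).
\]
\end{la}

\begin{proof}
The function $u(x)=xh(x)$ is regularly varying, of index $\alpha\ge0$
because $f$ is unbounded. The function $g(1-1/x)$ is regularly varying of
some index $\beta\ge0$. For a residue $i$, put the mass $g_j/g(1-1/n)$ at
$j/n$ for every $j\equiv i$. The Laplace transforms of these measures
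tend to $\pi(i)s^{-\beta}$. So the measures tend to $\pi(i)$ times
$x^{\beta-1}dx/\Gamma(\beta)$, or to the mass $\pi(i)$ at $0$ if
$\beta=0$. Now consider $\sum_j(n-j)f_{n-j}g_j$. For $x=j/n\le1-\ep$, we
have $u(n-j)/u(n)\to(1-x)^\alpha$ uniformly. The terms with $j/n>1-\ep$
contribute $O(\ep\,u(n)g(1-1/n))$, by the bound on $g_j$. The formula
follows, with $\gamma=\Gamma(\alpha+1)/\Gamma(\alpha+\beta+1)$.
\end{proof}

\begin{la}\label{la:llt}
Let $g$ be a series that converges on $[0,R)$, with $g(0)=0$ and with all
exponents congruent to $c$ modulo $p$. Put $\lambda_j=\sum n^jg_nr^n$ and
$\lambda=\lambda_0$. Suppose that either
\begin{itemize}
\item[(a)] $g$ is regular with span $p$, and $xh(x)\to\infty$; or
\item[(b)] $\lambda$ outgrows every power of $rL$,
$\lambda_3\le\lambda^{1+o(1)}$, and $g_{n-p}\ge g_n/2$ for all large $n$.
\end{itemize}
Then $E_a(g)$ satisfies \eqref{eq:llt} with span $\gcd(c,p)$,
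$\mu=\lambda_1$ and $\sigma^2=\lambda_2$. Moreover $\sigma/L\to\infty$.
\end{la}

\begin{proof}
Below, $\kappa$ stands for positive constants. In both cases we will have
$\lambda/\log\sigma\to\infty$. So omitting the first $a$ terms of the
exponential series changes the probabilities by $o(1/\sigma)$, and we may
take $a=0$. The characteristic function is then
$\exp(g(re^{i\theta})-\lambda)$.

Cut the circle into $p$ arcs centered at the $p$-th roots of unity. On
each arc, $g$ takes the values $\omega g(re^{i\theta})$, where
$|\theta|\le\pi/p$ and $\omega$ is a $p$-th root of unity. Exactly
$\gcd(c,p)$ arcs have $\omega=1$. They contribute equally to the
inversion integral when $\gcd(c,p)$ divides $n$. The modulus of the
integrand is $e^{-\Delta}$, where
\[
 \Delta=\sum_ng_nr^n\big(1-\re(\omega e^{in\theta})\big).
\]
By Taylor expansion and dominated convergence, it suffices to check that
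$\lambda_3=o(\sigma^3)$ and to find $\theta_0$, with
$\sigma\theta_0\to\infty$, such that
\begin{itemize}
\item $\Delta\ge\kappa\sigma^2\theta^2-1$ when $\omega=1$ and
$|\theta|\le\theta_0$, and
\item the integral of $e^{-\Delta}$ over the rest of the circle is
$o(1/\sigma)$.
\end{itemize}

(a) Put $\Lambda=Lh(L)$ and $\theta_0=1/L$. We have $\Lambda\to\infty$,
$\lambda/\log L\to\infty$, and $\lambda_j\asymp\Lambda L^j$ for $j\ge1$.
In particular $\sigma\asymp\sqrt\Lambda\,L$ and $\lambda_3=o(\sigma^3)$.
Let $|\theta|\le\theta_0$. If $\omega=1$, the terms with $L/2\le n\le L$
give $\Delta\ge\kappa\sigma^2\theta^2$. If $\omega\ne1$, the terms with
$L/(2p)\le n\le L/p$ give $\Delta\ge\kappa\Lambda$.

Let $|\theta|>\theta_0$. If $x$ is large and $1/|\theta|\le x\le L$, the
average of $e^{in\theta}$ over $n\equiv c$, $x<n\le2x$, has modulus at
most $1-\kappa$. So these terms contribute at least $\kappa xh(x)$ to
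$\Delta$, and this exceeds $2$ once $x$ exceeds a constant. Summing over
$x=L,L/2,L/4,\ldots$ gives
$e^{-\Delta}=O(e^{-\kappa\Lambda}(L\theta)^{-2})$. Altogether, the rest
of the circle contributes $O(e^{-\kappa\Lambda}/L)=o(1/\sigma)$.

(b) Here $\lambda\le\lambda_1\le\lambda_2\le\lambda_3$, so
$\sigma=\lambda^{1/2+o(1)}$ and $\lambda_3=o(\sigma^3)$. Put
$\theta_0=\lambda^{-2/5}$. For $|\theta|\le\theta_0$,
\[
 g(re^{i\theta})=\lambda+i\mu\theta-\sigma^2\theta^2/2+o(1)
 =(1+o(1))\lambda .
\]
This gives the bound for $\omega=1$, and it gives
$\Delta\ge\kappa\lambda$ for $\omega\ne1$. At least half of $\lambda$
comes from the terms with $n\le2\lambda_1/\lambda=\lambda^{o(1)}$. So the
largest term $g_nr^n$ is $\lambda^{1-o(1)}$, and its index tends to
infinity. The term of index $n-p$ is then $\lambda^{1-o(1)}$ too. For
$\theta_0<|\theta|\le\pi/p$, these two terms give
$\Delta\ge\theta^2\lambda^{1-o(1)}\ge\lambda^{1/5-o(1)}$.
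\end{proof}

\begin{prop}\label{prop:closure}
The product of two admissible series is admissible. If $g$ is admissible
and $g(0)=0$, then $E_a(g)$ is admissible.
\end{prop}

\begin{proof}
We have
$E_a(f+g)=E_a(f)E_0(g)+\sum_{i<a}f^iE_{a-i}(g)/i!$.
So it suffices to treat nonzero series of the three kinds. Tameness on
$[0,R)$ is clearly preserved. A product of plain series is plain. If $g$
is regular with span $p'$, then $X_g$ has mean $O(L)$, and $X_g\bmod p$
tends to the uniform distribution on a coset of $\gcd(p,p')\ZZ/p\ZZ$. The
latter holds because $g$ is unbounded and $h(n+1)\sim h(n)$.

\smallskip
Case 1: $fg$, where $f$ is Gaussian with span $p$.

If $g$ is Gaussian, we may assume that $\sigma_g/\sigma_f$ tends to a
finite $s$. Otherwise put $s=0$ and $\mu_g=0$, and note that $X_g$ has
mean $O(L)=o(\sigma_f)$. If $g$ is plain, split it into sections modulo
$p$ and put $p'=p$; otherwise let $p'$ be its span. In every case
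$(X_g-\mu_g)/\sigma_f$ tends to the centered normal law of variance
$s^2$. Jointly with this, and independently in the limit, $X_g\bmod p$
tends to the uniform law on a coset of $\gcd(p,p')\ZZ/p\ZZ$. Now $X_{fg}$
is the independent sum of $X_f$ and $X_g$. Average \eqref{eq:llt} over
$X_g$. Since $\nu$ is bounded and Lipschitz, $fg$ is Gaussian with span
$\gcd(p,p')$, $\mu=\mu_f+\mu_g$ and $\sigma=\sigma_f\sqrt{1+s^2}$.

\smallskip
Case 2: $fg$, where $f$ and $g$ are regular with spans $p$ and $p'$.

Apply Lemma~\ref{la:conv} to both terms of $z(fg)'=zf'g+zg'f$. It shows
that $fg$ is regular with span $\gcd(p,p')$.

\smallskip
Case 3: $fg$, where $f$ is regular with span $p$ and $g$ is plain.

We may assume that $g$ is a section modulo $p$. By
Lemma~\ref{la:transfer}, $g_n=O(v(n))$ for a tame, regularly varying and
summable $v$. Let $n$ range over the class of the exponents of $fg$. In
$\sum_jg_jf_{n-j}$, the terms with $j\le n/2$ sum to $(g(1)+o(1))h(n)$,
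by dominated convergence. The other terms sum to $O(v(n)f(1-1/n))$. We
have $f(1-1/n)\asymp\sum_{j\le n}f_j$, so $\sum h(n)/f(1-1/n)$ diverges,
by the Abel--Dini theorem. Since $\sum v(n)$ converges, the tame quotient
$v(n)f(1-1/n)/h(n)$ tends to $0$. Thus $fg$ is regular.

\smallskip
Case 4: $E_a(g)$, where $g$ is plain.

If $R=1$, the result is plain. If $R=\infty$ and $g$ has degree $m$, the
result is Gaussian with span $m$, by the local limit theorem for the
Poisson law.

\smallskip
Case 5: $E_a(g)$, where $g$ is regular on the class of $c$ modulo $p$.

If $xh(x)\to\infty$, use Lemma~\ref{la:llt}(a). Otherwise $ng_n$ is
bounded. Let $w=E_{\max(a-1,0)}(g)$, so that $z(E_a(g))'=zg'w$. We have
$w(r)\sim e^{g(r)}=L^{O(1)}$ and
\[
 nw_n\le n\,[z^n]e^g=\sum_jjg_j\,[z^{n-j}]e^g=O(w(1-1/n)).
\]
The variable $X_w$ is a sum of terms congruent to $c$. Their number is
Poisson with mean $g(r)\to\infty$, conditioned to be at least $a-1$. So
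$X_w\bmod p$ becomes uniform on the multiples of $\gcd(c,p)$. By
Lemma~\ref{la:conv}, $E_a(g)$ is regular.

\smallskip
Case 6: $E_a(g)$, where $g$ is Gaussian with span $p$.

We check the hypothesis (b) of Lemma~\ref{la:llt}. The growth of
$\lambda$ is given by Lemma~\ref{la:gauss}. The tame quotient
$h(n-p)/h(n)$ has a limit, which must be $R^p\ge1$. For each $\ep>0$, we
eventually have $\lambda_{j+1}=r\lambda_j'\le L\lambda_j^{1+\ep}$.
Indeed, by tameness the only alternative is that the opposite inequality
eventually holds. That is impossible, because
$\int\lambda_j'\lambda_j^{-1-\ep}dr$ converges at $R$ and $\int L\,dr/r$
does not. Hence $\lambda_3\le\lambda^{1+o(1)}$.
\end{proof}

\section{Closed Structures, Cuts and Atoms}\label{sec:struc}

A structure has many tree decompositions, so we cannot count structures
by counting decompositions. We borrow three devices from the canonization
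algorithm of Lokshtanov, Pilipczuk, Pilipczuk and Saurabh \cite{LPPS}:
the improved graph, extremal minimum separators, and, in
Lemma~\ref{la:prime}, rooting a graph without clique separators at a
vertex of small degree.

\begin{df}
A structure is \emph{closed} if every two nonadjacent elements are
separated by a set of at most $k+1$ other elements. A \emph{petal} of a
structure is a nonempty connected set $C$ of inner elements such that
$N(C)$ is a clique. The set $N(C)$ is the \emph{base} of $C$. Once the
base is ordered, we view the petal as a piece.
\end{df}

Induced substructures of closed structures are closed. Distinct connected
sets with the same neighborhood are disjoint. In a closed structure, if
there are more than $k+1$ of them, the neighborhood is a clique.

\begin{la}\label{la:closed}
It suffices to prove the Main Theorem for sentences whose models are
closed.
\end{la}

\begin{proof}
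Let the models have tree-width at most $k$. Add a binary relation that
joins two elements if no set of at most $k+1$ other elements separates
them. This relation is MSO definable. Two joined elements share a bag in
every tree decomposition of width $k$, so the bound on the tree-width
persists. No new edge crosses a separator of at most $k+1$ elements, so
the expanded structure is closed.
\end{proof}

\begin{df}
A \emph{pattern} is a pair $(P_1,P_2)$ of disjoint sets of ports. A
\emph{cut} for it is a partition $(U_1,X,U_2)$ of the inner elements,
possibly with empty blocks, with no edge between $P_1\cup U_1$ and
$P_2\cup U_2$. For $i=1,2$, the $i$-th \emph{side} of the cut is the part
with inner set $U_i$ whose ports are the elements of $X$ and the old
ports outside $P_{3-i}$. A cut is \emph{canonical} if it minimizes $|X|$
and, subject to that, minimizes $|U_1|$.
\end{df}

\begin{la}\label{la:cut}
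A pattern that has a cut has exactly one canonical cut. A structure of
tree-width at most $k$ with $m>3k+3$ ports has a pattern such that both
sides of its canonical cut have fewer than $m$ ports.
\end{la}

\begin{proof}
Take two canonical cuts. The pairs $(U_1\cap U_1',U_2\cup U_2')$ and
$(U_1\cup U_1',U_2\cap U_2')$ are the outer blocks of two cuts whose
middle blocks have $|X|+|X'|$ elements in total. So both middle blocks
are minimum. It follows that $U_1=U_1'$, and then that $U_2=U_2'$.

For the second claim, there is a separation of order at most $k+1$ with
at most $2m/3$ ports strictly on each side \cite{RS86}. Let $P_i$ consist
of the ports strictly on side $i$. The resulting cut has sides with at
most $2m/3+k+1<m$ ports, and the sides of the canonical cut have no more.
\end{proof}

A structure is glued from the two sides of a cut, and the types of the
sides decide whether the cut is canonical. Suppose that a pattern has
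been chosen for a type $\tau$, and that its canonical cuts have $|X|=j$.
Ordering $X$ in all possible ways, we obtain
\begin{equation}\label{eq:cut}
 y_\tau=\frac{z^j}{j!}\sum_{\alpha,\beta}y_\alpha y_\beta ,
\end{equation}
where $(\alpha,\beta)$ ranges over the possible pairs of types of the
sides. If $\tau$ is a type of pieces and $P_1,P_2$ are nonempty, then
$j\ge1$. The sets $P_1,P_2$ given by Lemma~\ref{la:cut} are necessarily
nonempty.

\begin{cor}\label{cor:diff}
The generating series of every class is differential.
\end{cor}

\begin{proof}
Let $b$ be at least $3k+3$ and at least the number of ports of the class.
The unknowns are the $y_\tau$ for the types with at most $b$ ports.
Differentiation turns an inner element into a port, so $y_\tau'$ is a sum
of series of types with one more port. When there are $b+1$ ports, use
Lemma~\ref{la:cut} and \eqref{eq:cut}.
\end{proof}

Differential equations alone do not give tameness. For that we use the
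decomposition along clique separators \cite{L93}, through an identity in
the spirit of the dissymmetry theorem for trees \cite{BLL98}.

\begin{df}
A nonempty connected graph is \emph{prime} if no clique separates it. An
\emph{atom} of a connected graph $G$ is a set $Q$ that induces a prime
graph and is such that the neighborhood of each component of $G-Q$ is a
clique different from $Q$. For a clique $X$, let $\full(X)$ be the number
of components of $G-X$ with neighborhood $X$.
\end{df}

\begin{la}\label{la:euler}
In a nonempty connected graph $G$, with $X$ ranging over the nonempty
cliques,
\[
 1=(\text{the number of atoms})-\sum_X\max(\full(X)-1,0).
\]
\end{la}

\begin{proof}
If $G$ is prime, its vertex set is the only atom and the sum vanishes.
Otherwise let $S$ be a smallest separating clique. The components
$C_1,\ldots,C_t$ of $G-S$ all have neighborhood $S$. Let $G_i$ be induced
on $C_i\cup S$.

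A prime set $Y\not\subseteq S$, and in particular a clique
$Y\not\subseteq S$, lies in exactly one $G_i$. The components of $G-Y$
and of $G_i-Y$ have the same neighborhoods, except that, when
$S\subsetneq Y$, the former graph has additional components with
neighborhood $S$. So $Y$ contributes the same for $G$ as for $G_i$. A
nonempty $Y\subseteq S$ is an atom of none of the graphs, and
$\full(Y)=1$ in all of them, except that $\full(S)=t$ in $G$. By
induction, the right side for $G$ is $t-(t-1)$.
\end{proof}

\section{Light Classes}\label{sec:light}

In this section, all structures are closed and types are CMSO types.

Let $K$ be a class of structures without ports whose graphs are prime.
Introduce a variable $u_\gamma$ for every isomorphism type $\gamma$ of a
nonempty clique that occurs in $K$. Let $B(z,u)$ be the generating series
of $K$ in which each member is weighted by the product of the variables
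of its nonempty cliques.

\begin{la}\label{la:prime}
The series $B$ is holomorphic and tame on an open semialgebraic set $D$.
If $B$ converges at a point $(r,w)$ with positive coordinates, then $D$
contains all $(z,u)$ with $|z|<r$ and $|u_\gamma|\le w_\gamma$.
\end{la}

\begin{proof}
Mark the elements of degree at most $k$ by a unary relation, and give
each of them an additional weight $t$. Let
$B^\bullet=t\,\partial B/\partial t$. It counts the members with a chosen
marked element $v$.

The complete members contribute a polynomial. In any other member, make
ports of $v$ and of its neighbors, listing the $j$ neighbors in all
orders with weight $1/j!$. Some two of these ports are nonadjacent, since
the graph is prime and not complete. It follows that there are no petals:
the base of a petal would separate it from one of those two ports.

Consider the types of structures without petals and with at most $4k+4$
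ports. In their generating series, weight the cliques that contain an
inner element. The inner set of such a structure has boundedly many
components, because at most $k+1$ of them share a neighborhood. So each
of these series is a polynomial, with nonnegative coefficients, in the
series $y_\tau$ of the types of pieces among them.

If a piece has more than $3k+3$ ports, cut it by Lemma~\ref{la:cut}.
Otherwise choose two nonadjacent ports $x_1,x_2$; they exist since the
inner set is not a petal. By closedness, the pattern $(\{x_1\},\{x_2\})$
has a cut with $|X|\le k+1$. In both cases the sides have no petals and
at most $4k+4$ ports, and $X\ne\emptyset$. Equation \eqref{eq:cut} holds
with each term multiplied by a monomial in $u,t$, which accounts for the
cliques that meet $X$ but miss $U_1\cup U_2$. We arrive at a system
\[
 y=z\,P(z,u,t,y),
\]
where $P$ consists of polynomials with nonnegative coefficients. The
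series $B^\bullet$ is a polynomial of the same kind in $z,u,t,y$. Keep
only the nonzero unknowns on which it depends, directly or indirectly.

At a point with positive coordinates and $t=1$, the series $B^\bullet$
converges if and only if all these unknowns do. That happens if and only
if the system has a nonnegative real solution, since the series are
obtained by iteration from $y=0$. So the set of such points is
semialgebraic. Let $D$ consist of the complex $(z,u)$ whose moduli are
strictly below the coordinates of one of these points. By
Lemma~\ref{la:implicit}, $B^\bullet$ is semialgebraic on
$D\times\{|t|<1\}$. Every member of $K$ has a marked element, so
\[
 B(z,u)=\int_0^1B^\bullet(z,u,t)\,\frac{dt}{t},
\]
which is tame on $D$.

Finally, let $B$ converge at $(r,w)$ and let $|z|<r'<r$. Choose $\eta>1$
with $r'\eta^{2^k}<r$. A member of size $n$ has at most $2^kn$ nonempty
cliques, so $B^\bullet$ converges at $(r',\eta w,1)$.
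\end{proof}

\begin{df}
Let $0<R\le\infty$. A class is \emph{light} if there are a number $c$ and
a collection $\LL$ of pieces, whose generating series is bounded on
$[0,R)$, with the following property. In every member of the class, all
but at most $c$ of the petals with any given base belong to $\LL$.
\end{df}

\begin{prop}\label{prop:light}
Let $R<\infty$. If $K$ is light and $f_K$ converges on the disc $|z|<R$,
then $f_K$ is tame on that disc.
\end{prop}

\begin{proof}
Let $b$ be at least $3k+3$ and at least the number of ports of $K$. We
use types with at most $b+k+1$ ports. Say that a type \emph{occurs} if it
is the type of a part of a member of $K$. Every structure of that type
can be substituted for the part. Hence the types of its parts occur too,
and the series of an occurring type converges for $|z|<R$.

The unknowns $y$ are the $y_\tau$ for the occurring types of pieces. Call
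an unknown \emph{bounded} if its series is bounded on $[0,R)$. Call a
function \emph{elementary} if it is a polynomial in $z$, in the unknowns,
and in entire functions of single bounded unknowns.

\smallskip
Step 1. For every occurring type $\alpha$, we have $y_\alpha=W_\alpha(y)$
with $W_\alpha$ elementary.

Sort the components of the inner set by their neighborhoods and their
types as pieces. By Lemma~\ref{la:comp}, $y_\alpha$ is a finite sum of
products of factors of the forms
\[
 \frac{y_\tau^j}{j!}\quad(j<q)\qquad\text{and}\qquad
 \sum_{i\ge0}\frac{y_\tau^{j+iq}}{(j+iq)!}\quad(q\le j<2q).
\]
If a factor of the second form is present, then any one piece of type
$\tau$ can be repeated arbitrarily often over a single set in a member of
$K$. That set is a clique, and the piece belongs to $\LL$. So $y_\tau$ is
bounded.

The series remains elementary if each structure is weighted by
$\max(e-1,0)$, where $e$ is the number of components of specified sorts.
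Indeed, within each product, this weight is an affine function of the
multiplicities.

\smallskip
Step 2. We write an equation $y_\tau=\Psi_\tau(z,y)$ for every unknown,
with $\Psi_\tau(0,y)=0$.

If $\tau$ has more than $b$ ports, use Lemma~\ref{la:cut}, equation
\eqref{eq:cut} and Step 1. Otherwise apply Lemma~\ref{la:euler} to the
inner graph of each piece of type $\tau$, and sum over the pieces. In the
sum over the cliques, turn the $j\ge1$ elements of $X$ into ports. By
Step 1, this sum is $z$ times an elementary function.

It remains to count the pieces with a chosen atom $Q$ of the inner graph.
For a nonempty clique $X\subseteq Q$, consider the following part. Its
ports are the ports of the piece and the elements of $X$. Its inner set
is the union of those components of the inner graph minus $Q$ whose set
of neighbors in $Q$ is $X$. Mark each ordering of $X$ by the
corresponding type of this part. This makes $Q$ into a structure
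$\Sigma$, without ports, whose graph is prime and closed.

The piece is a filling of $\Sigma$ by structures of the marked types.
Conversely, every such filling is a piece of type $\tau$ in which $Q$ is
an atom with the same marks. By Lemma~\ref{la:fill}, the structures
$\Sigma$ form a class. Let $B_\tau$ and $D_\tau$ be given for this class
by Lemma~\ref{la:prime}. The series that we want is $B_\tau(z,W(y))$,
where the variable of a clique marked $\alpha$ is replaced by
$W_\alpha(y)$. Atoms are nonempty, so $B_\tau(0,u)=0$.

\smallskip
Step 3. Choose a number $C$ above the suprema of the bounded unknowns.
Let $\Omega$ consist of the points $(z,y)$ such that $|z|<R$, the bounded
unknowns have modulus less than $C$, and $(z,W(y))\in D_\tau$ for all the
relevant $\tau$. It is an open tame set on which $\Psi$ is holomorphic
and tame.

By Lemma~\ref{la:euler}, the number of atoms of a piece is polynomially
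bounded in its size. So $B_\tau$ converges at $(r,(y_\alpha(r))_\alpha)$
for every $r\in(0,R)$. By Lemma~\ref{la:prime}, $\Omega$ includes the
graph of $y$ over the disc. At $z=0$ we have $\partial\Psi/\partial y=0$.
By Lemma~\ref{la:implicit}, $y$ is tame on the disc. By Step 1, so is
$f_K$.
\end{proof}

\section{Bouquets and Skeletons}\label{sec:bouquets}

In this section, types are MSO $d$-types for one large $d$. A \emph{petal
type} is a type of closed pieces whose ports form a clique. Let $q$ be
given by Lemma~\ref{la:comp} for $m=k+1$.

\begin{df}
A \emph{$\tau$-bouquet} of a structure is the set of all its petals of
type $\tau$ over one ordered base. For petal types, we write
$\tau\to\tau'$ if some piece of type $\tau$ has a $\tau'$-bouquet of at
least $q$ petals.
\end{df}

Reordering the ports of a type affects neither its bouquets, nor its
series, nor the relation $\to$. By substitution, $\to$ is transitive. A
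$\tau$-bouquet of at least $q$ petals can be replaced with any family of
at least $q$ pieces of type $\tau$ without changing the type of the
structure. This is where MSO differs from CMSO.

Two petals \emph{face} each other if the base of each meets the other.

\begin{la}\label{la:face}
Let $C,C'$ be petals with bases $S,S'$.
\begin{enumerate}
\item If $S'$ misses $C$, then either $C\subseteq C'$, or the two are
disjoint and nonadjacent.
\item If $S$ meets $C'$, then $S\subseteq S'\cup C'$, and $C'$ includes
every petal with base $S$ that $S'$ misses.
\item If $C$ and $C'$ face each other, then $C'$ includes every petal
with base $S$ other than $C$.
\end{enumerate}
\end{la}

\begin{proof}
In 1, the set $C$ is connected and avoids $N(C')$. In 2, the set $S$ is a
clique, and every petal with base $S$ has a neighbor in $C'$. In 3, we
have $S'\subseteq S\cup C$, so $S'$ misses the other petals with base
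$S$.
\end{proof}

\begin{la}\label{la:nest}
Suppose that $\tau\to\tau'$, and that either $\tau=\tau'$ or
$\tau'\not\to\tau'$. Then $y_\tau$ dominates $\kappa z^ay_{\tau'}^M$
coefficientwise, for some $\kappa>0$, $a\ge0$ and $M\ge2$.
\end{la}

\begin{proof}
Choose a piece of type $\tau$ and a $\tau'$-bouquet of at least $q$
petals in it, so that the base contains as many ports of the piece as
possible. Remove the bouquet. Let $A_0$ be what remains, let $a$ be its
size, and let $M>\max(q,a+1)$. Gluing any $M$ pieces of type $\tau'$ to
$A_0$ along the base gives a piece $A$ of type $\tau$.

The series $z^ay_{\tau'}^M/M!$ counts such pieces $A$ together with a
\emph{representation}, that is, an embedding of $A_0$ which exhibits $A$
in this form. There are boundedly many representations of $A$ with a
given set $S$ as the base, because an ordering of $S$ determines the
bouquet. So it suffices to show that $S$ is unique.

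Suppose that two representations have distinct bases $S,S'$. We claim
that $S'$ meets a petal of the first bouquet. Assume not. Since $M>a$,
some petal $C$ of the first bouquet meets a petal $C'$ of the second. By
Lemma~\ref{la:face}, $C\subsetneq C'$. So $S$ meets $C'$, and $C'$
includes the whole first bouquet. The other $M-1$ petals of the second
bouquet must then fit into $a$ elements, which is impossible.

By the claim and by symmetry, some petals $C,C'$ of the two bouquets face
each other. The piece $C$, with ports $S$, then has at least $M-1\ge q$
petals of type $\tau'$ over $S'$. Hence $\tau'\to\tau'$, and so
$\tau=\tau'$.

Let $P$ be the set of the ports of $A$. Since $S\subseteq S'\cup C'$, we
have $S\cap P\subseteq S\cap S'$. Our choice of the first piece, compared
with $C$, forces equality. Now
$N(C\cup C')\subseteq S\cap S'\subseteq P$. So $C\cup C'$ is the whole
inner set of $A$, and $P\subseteq S$. Since $\tau=\tau'$, we have
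$|P|=|S|$, and so $P=S$. But $S$ meets $C'$, which consists of inner
elements. This is a contradiction.
\end{proof}

Fix $R$ with $0<R\le\infty$. Let $\tau$ be a petal type whose series
converges on $[0,R)$. Call it \emph{light} if $y_\tau$ is bounded there,
and \emph{heavy} otherwise. If $R=\infty$, no type is light.
Lemma~\ref{la:nest} gives at once the following.

\begin{cor}\label{cor:acyclic}
The relation $\to$ has no cycles among the heavy types. If $\tau$ is
light and $\tau'$ is heavy, then $\tau\not\to\tau'$.
\end{cor}

A bouquet is \emph{heavy} if its type is heavy and it has more than $q$
petals. Its petals are then called heavy too.

\begin{prop}\label{prop:decomp}
Let $K$ be a class of closed structures that is a union of MSO $d$-types.
Let $J$ be a residue class modulo $p\ge1$, and suppose that the section
of $f_K$ on $J$ converges on $[0,R)$. Then $f_K$ has the same section on
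$J$ as a finite sum
\begin{equation}\label{eq:decomp}
 \sum_iF_i\prod_jE_{q+1}(y_{\tau_{ij}}).
\end{equation}
Each $\tau_{ij}$ is the type of a heavy bouquet in a member of $K$. Each
$F_i$ is the generating series of a light class and converges on $[0,R)$.
If $R=\infty$, each $F_i$ is a polynomial.
\end{prop}

\begin{proof}
Step 1: Skeletons.

Heavy petals of types $\tau,\tau'$ cannot face each other. Otherwise
Lemma~\ref{la:face} would give $\tau\to\tau'\to\tau$. So two heavy petals
are nested, or else disjoint and nonadjacent. By the same lemma, if the
base of a heavy bouquet meets a heavy petal, then the whole bouquet lies
inside that petal. Call a heavy bouquet \emph{outer} if its base meets no
heavy petal. The petals of the outer bouquets are exactly the maximal
heavy petals.

The \emph{skeleton} $\Sigma$ of a structure $A$ is obtained by deleting
these petals and marking the base of each outer bouquet by its type. The
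marks are new relations on ordered cliques, and we count one mark for
each bouquet. A \emph{filling} of $\Sigma$ is obtained by gluing, for
each mark, more than $q$ pieces of the marked type along the marked base,
and then erasing the marks. All the fillings have the type of $A$.

\smallskip
Step 2: Every filling $A'$ of $\Sigma$ has skeleton $\Sigma$.

Let $S$ be a clique of $\Sigma$. Since the marked bases are cliques, the
petals of $A'$ with base $S$ are of two kinds. There are the pieces glued
along $S$. And there are the petals of $\Sigma$ with base $S$, each
enlarged by the glued pieces whose bases meet it. The type of an enlarged
petal does not depend on the filling. In the filling $A$, the heavy
bouquets with base in $\Sigma$ are exactly the glued families. So the
same is true in $A'$. The base of any other heavy bouquet of $A'$ meets a
glued piece, and the bouquet lies inside that piece. Hence the glued
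families are exactly the outer bouquets of $A'$.

\smallskip
Step 3: The class of skeletons.

Let $K^*$ consist of the skeletons of those members of $K$ whose size is
in $J$. Modulo $p$, the sizes of the fillings of $\Sigma$ form the coset
$n+H$, where $n$ is the size of $\Sigma$ and $H$ is the subgroup
generated by the sizes of the pieces of the marked types. So $K^*$ is a
class, by Step 2 and Lemma~\ref{la:fill}. The generating series of all
the fillings of members of $K^*$ is
\begin{equation}\label{eq:fill}
 \tilde f=\sum_n\frac{z^n}{n!}\sum_{\Sigma}\
 \prod_{\text{marks $\tau$ of }\Sigma}E_{q+1}(y_\tau),
\end{equation}
where $\Sigma$ ranges over the members of $K^*$ with inner elements
$1,\ldots,n$. It has the same section on $J$ as $f_K$. Any filling
extends to a member of $K$ with size in $J$ by adding fewer than $p$
pieces of bounded size. So $\tilde f$ converges on $[0,R)$.

\smallskip
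Step 4: The class $K^*$ is light.

Let $\Sigma$ be the skeleton of $A\in K$, where the size of $A$ is in
$J$. Consider a $\tau$-bouquet of $A$ with more than $q$ petals and with
base in $\Sigma$. We can add to it any piece of type $\tau$, together
with $p-1$ pieces of that type whose sizes are bounded and congruent to
its size modulo $p$. The result is in $K$ and has size in $J$. So
$y_\tau$ converges on $[0,R)$.

If $\tau$ is heavy, the bouquet has been deleted. If $\tau$ is light, no
marked base meets its petals, by Lemma~\ref{la:face}(2) and
Corollary~\ref{cor:acyclic}. Let $\LL$ consist of the pieces of light
types, with arbitrary marks on cliques of ports and no other marks. We
have shown that all but boundedly many petals of $\Sigma$ with a given
base belong to $\LL$.

\smallskip
Step 5: Automorphisms.

Suppose that $\Sigma\in K^*$ has size $n$ and at most $c$ petals over
each base, where $c\ge k+1$. Then at most $c$ connected sets of inner
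elements have any given neighborhood. Take a depth-first spanning forest
of the inner graph. The neighbors of the subtree rooted at $v$ are ports
and ancestors of $v$. So, for an automorphism that preserves the forest,
there are at most $c$ choices for the image of $v$ once the images of its
ancestors are known. There are at most $2^{(k+1)n}$ rooted spanning
forests. Hence $\Sigma$ has at most $C^n$ automorphisms, where
$C=2^{k+1}c$. It therefore has at least $n!/C^n$ labelled copies.

\smallskip
Step 6: The number of marks is bounded in $K^*$.

Suppose not. Apply Lemma~\ref{la:comp} to CMSO types that decide
membership in $K^*$. If a base carries sufficiently many petals from
$\LL$, we can delete some of them without leaving $K^*$, and no mark is
lost. So, for some $c$, the subclass with at most $c$ petals over each
base still has unboundedly many marks. Apply Lemma~\ref{la:parikh} to
this subclass and to the elements of the marked bases. We get $\ep>0$
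and members of arbitrarily large size $n$ with at least $\ep n$ marks.

By Step 5, the copies of such a member contribute at least
$(r/C)^nw^{\ep n}$ to $\tilde f(r)$, provided that $w\ge1$, where $w$ is
the least value of $E_{q+1}(y_\tau(r))$ over the heavy types. But
$w\to\infty$ as $r\to R$. So $\tilde f(r)$ diverges for some $r<R$,
contrary to Step 3.

\smallskip
Now split $K^*$ according to the number of marks of each type. This turns
\eqref{eq:fill} into \eqref{eq:decomp}. If $R=\infty$, then $\LL$ is
empty, and Step 5 applies to all of $K^*$ with one $c$. If the sizes in
$K^*$ were unbounded, $\tilde f(r)$ would diverge for large $r$. So the
$F_i$ are polynomials.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $K$ be the class of the finite models of $\phi$. By
Lemma~\ref{la:closed}, we may assume that they are closed. Let $d$ be
large, and in particular at least the quantifier depth of $\phi$. By
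Corollary~\ref{cor:diff}, $f_K$ is differential. Choose $p$ for it by
Lemma~\ref{la:ode}. Fix a class $J$ modulo $p$ on which the section of
$f_K$ is not a polynomial, and let $R$ be the radius of that section. It
suffices to split $J$ into finitely many residue classes on each of which
$f_K$ has tame asymptotics.

We use Sections~\ref{sec:light} and~\ref{sec:bouquets} with this $R$. If
$R$ is finite, we then substitute $Rz$ for $z$ in all the series, so that
Definition~\ref{df:adm} applies with radius $1$. The substitution
multiplies the $n$-th coefficient by the tame factor $R^n$.

Every series $F_i$ produced by Proposition~\ref{prop:decomp} is
admissible. If $R=\infty$, it is a polynomial. Otherwise it is
differential by Corollary~\ref{cor:diff}, and tame on the disc by
Proposition~\ref{prop:light}. By Lemma~\ref{la:transfer}, it is a sum of
sections each of which is plain or regular.

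Next, $y_\tau$ is admissible for every heavy type $\tau$. We use
induction along $\to$, as Corollary~\ref{cor:acyclic} permits. Apply
Proposition~\ref{prop:decomp} to the class of the pieces of type $\tau$,
with modulus $1$. It expresses $y_\tau$ in the form \eqref{eq:decomp},
with $\tau\to\tau_{ij}$ for all $i,j$. The induction hypothesis and
Proposition~\ref{prop:closure} complete the step.

Finally, apply Proposition~\ref{prop:decomp} to $K$ and $J$. By
Proposition~\ref{prop:closure}, $f_K$ agrees on $J$ with a finite sum of
plain, regular and Gaussian series. Let $J'\subseteq J$ be a residue
class with a sufficiently divisible modulus. On $J'$, each regular or
Gaussian summand vanishes or has tame asymptotics, by definition or by
Lemma~\ref{la:gauss}. Each plain summand is a monomial if $R=\infty$.
Otherwise, by Lemma~\ref{la:transfer}, it has tame asymptotics or
exponentially small coefficients on $J'$.

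By Lemma~\ref{la:ode}, the section of $f_K$ on $J'$ is not a polynomial
and has the same radius as the section on $J$. So at least one summand
has tame asymptotics on $J'$. When $R$ is finite, its coefficients are
bounded below by a power of $n$, and the exponentially small terms are
negligible. A sum of positive tame functions is tame. Hence $f_K$ has
tame asymptotics on $J'$, and the Main Theorem follows.\qed

\section{Modular Counting}\label{sec:cmso}

For a CMSO sentence, sections of the exponential series would appear in
\eqref{eq:decomp} in place of $E_{q+1}$. They contain small oscillating
terms, and one more exponentiation makes these terms decisive.

\begin{proof}[Proof of Theorem~\ref{thm:cmso}]
Let $\phi$ say that the function is idempotent, and that the
cardinalities of its nonempty fibers are all congruent to $1$ or all
congruent to $3$ modulo $4$. Let $\psi$ say that some fiber has exactly
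one element. A nonempty fiber is a set with a distinguished element, so
the two kinds of fibers have the generating series
\[
 g_+=z(\cosh z+\cos z)/2\qquad\text{and}\qquad
 g_-=z(\cosh z-\cos z)/2 .
\]
For $n>0$, we have
\[
 \frac{a_n(\phi)}{n!}=[z^n]\big(e^{g_+}+e^{g_-}\big),\qquad
 \frac{a_n(\phi\wedge\psi)}{n!}=[z^n]\big(e^{g_+}-e^{g_+-z}\big).
\]
The series $g_+$, $g_-$ and $g_+-z$ satisfy the hypothesis (b) of
Lemma~\ref{la:llt} with $R=\infty$, $p=4$ and $c$ odd. Their functions
$\mu$ differ by $O(r^2)$. Their functions $\sigma$ are asymptotically
equal and exponentially large. Let $r_n$ solve $rg_+'(r)=n$. By
\eqref{eq:llt}, the $n$-th coefficients of the three exponentials are
asymptotically proportional to their values at $r_n$. Therefore
\[
 \frac{a_n(\phi\wedge\psi)}{a_n(\phi)}
 =\frac1{1+\exp(-r_n\cos r_n)}+o(1).
\]
We have $r_n\to\infty$ and $r_{n+1}-r_n\to0$. So, along every arithmetic
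progression, $\cos r_n$ has both $1$ and $-1$ as limit points.
\end{proof}

\end{document}
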